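\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[An explicit correlation sequence far from nilsequences]{An explicit correlation sequence far from integral combinations of nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bri\"et and Green that a correlation sequence $\int_X F_0 \cdot T^n F_1 \cdot T^{2n} F_2 \, d\mu$ need not be a uniform limit of integral combinations of $2$-step nilsequences. The example is an explicit skew product, and the main tool is the Cauchy--Schwarz inequality.
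\end{abstract}

\maketitle

\section{Introduction}

To a measure-preserving system $(X,\mathscr{B},\mu,T)$ and bounded measurable functions $F_0,\dots,F_k$ on $X$ one attaches the \emph{multiple correlation sequence}
\[ C_{F_0,\dots,F_k}(n) := \int_X F_0 \cdot T^n F_1 \cdots T^{kn} F_k \, d\mu, \]
where $T^nF = F \circ T^n$. When $k=1$, the spectral theorem expresses this sequence as an integral of the linear phases $n \mapsto e^{2\pi i nt}$ against a finite complex measure. For larger $k$, the natural substitutes for linear phases are nilsequences.

\begin{definition}[Nilsequence]
Let $G$ be a connected, simply connected Lie group which is nilpotent of step at most $k$, and let $\Gamma$ be a discrete cocompact subgroup. Call $\phi : G \to \C$ \emph{automorphic} if it is invariant under right multiplication by $\Gamma$. A \emph{$k$-step nilsequence} is a sequence $n \mapsto \phi(g^n g_0)$ with $\phi$ continuous and automorphic and $g, g_0 \in G$.
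\end{definition}

Bergelson, Host and Kra \cite[Theorem 1.9]{bhk} proved that, in an ergodic system, $C_{F_0,\dots,F_k}$ differs from a uniform limit of $k$-step nilsequences by a sequence tending to zero in uniform density. Frantzikinakis \cite[Problem 1]{fra} asked for a description whose error is small at every $n$, in terms of integrals like the one available for $k=1$.

\begin{definition}\label{def-int}
Let $\sigma$ be a finite complex Borel measure on a compact metric space $M$. Let $(a_m)_{m \in M}$ be $k$-step nilsequences such that $a_m(n)$ is measurable in $m$ for every $n$ and\footnote{Condition \eqref{dom} is left implicit in \cite{bg}, where it is needed for an application of dominated convergence. Uniform boundedness of the $a_m$, as required in \cite{sha2}, implies it. If it were simply dropped, every sequence would be an integral combination: see Appendix \ref{app}.}
\begin{equation}\label{dom} \int_M \Vert a_m \Vert_\infty \, d|\sigma|(m) < \infty. \end{equation}
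Then $a(n) = \int_M a_m(n) \, d\sigma(m)$ is called an \emph{integral combination of $k$-step nilsequences}.
\end{definition}

Bri\"et and Green \cite[Theorem 1.2]{bg} showed that such integrals do not suffice when $k=2$. Their result is the following theorem for some $\eps > 0$; their proof takes $\eps = \frac{1}{100}$.

\begin{theorem}\label{mainthm}
Let $0 < \eps < 1$. There are a measure-preserving system $(X,\mathscr{B},\mu,T)$ and measurable functions $F_0,F_1,F_2$ of modulus $1$ such that
\[ \Vert C_{F_0,F_1,F_2} - a \Vert_\infty > \eps \]
for every integral combination $a$ of $2$-step nilsequences.
\end{theorem}

Taking $a=0$ shows that the range of $\eps$ cannot be enlarged.

The proof in \cite{bg}, which is the only earlier one we know of, has three main ingredients. Bounds for the covering numbers of nilsequences of given complexity, combined with a large deviation estimate, produce a random function which is orthogonal to all nilsequences along a sparse set. A construction derived from Yekhanin's locally decodable codes \cite{yek} (see also \cite{bl}) realises this function as a limit of finitary correlations. A correspondence principle then supplies the system. The proof below needs none of the three: the function and the system are both given by formulae.

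We do keep three ideas from \cite{bg}. These are to look only at sums of two terms of a lacunary sequence, to discard the points at which a carry occurs, and to pass from nilsequences to their integrals by dominated convergence. The identity behind our construction, that the second difference of a quadratic form $Q$ in the direction $n$ is $2Q(n)$, is classical. Altman \cite[Section 3]{alt} used it in $\mathbb{F}_p^n$ to construct dense sets avoiding three-term progressions with many prescribed differences. Quadratic forms in digits are familiar from the Rudin--Shapiro sequence and from quadratic Fourier analysis \cite{gow}. Cancelling the central part of a nilsequence by van der Corput's inequality is also a standard technique; see for example \cite{gt}.

The counting argument of \cite{bg} also applies to nilsequences of higher step and to bracket polynomial phases, which we do not treat. Frantzikinakis's problem itself allows $\phi$ to be merely Riemann-integrable, and neither proof settles that version. Shalom \cite{sha1,sha2} discusses its status and answers it positively for ergodic nilsystems.

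\emph{Notation.} We put $e(t) := e^{2\pi i t}$, $\N := \{1,2,\dots\}$ and $[H] := \{1,\dots,H\}$. Commutators are $[x,y] := xyx^{-1}y^{-1}$. Throughout, $\theta := \sqrt{2}$ and $q \geq 9$ is a fixed integer.

\section{Outline of the proof}

Everything takes place at the integers $q^i + q^j$. We show that at these points a correlation sequence can imitate the phase $e(\theta i^2 j)$, while a $2$-step nilsequence cannot.

To see the reason for the second claim, take $a(n) = e(\alpha n^2)$. Then
\[ a(q^i+q^j) = e(\alpha q^{2i}) \, e(\alpha q^{2j}) \, e(2\alpha q^{i+j}). \]
The only factor involving both variables is unchanged by the shift $(i,j) \mapsto (i+1,j-1)$. The same shift multiplies $e(\theta i^2 j)$ by $e(2\theta ij)$, up to factors depending on one variable, and $e(2\theta ij)$ is orthogonal to all products $u(i)v(j)$ of bounded functions. Van der Corput's inequality therefore shows that $a(q^i+q^j)$ is orthogonal to $e(\theta i^2 j)$. In Section \ref{sec-nil}, one commutator calculation extends this to all $2$-step nilsequences.

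For the first claim, note that when no carries occur the base $q$ digits of $x, x+n, x+2n$ form an arithmetic progression of vectors. So a quadratic form $Q$ in the digits satisfies
\[ Q(x) - 2Q(x+n) + Q(x+2n) = 2Q(n). \]
At $n = q^i+q^j$ the right-hand side reads off one coefficient of $Q$, and we may choose these coefficients freely. Section \ref{sec-sys} turns this into a dynamical system.

\section{Commutators and nilsequences}\label{sec-nil}

By an \emph{array} we mean a bounded function $A : \N^2 \to \C$. For $N \geq 2$, write $\E_N A$ for the average of $A(i,j)$ over the triangle $N < i < j \leq 2N$, and say that $A$ has \emph{mean zero} if $\E_N A \to 0$ as $N \to \infty$. This property is preserved by linear combinations and uniform limits.

\begin{proposition}\label{orth}
For every $2$-step nilsequence $a$, the array
\[ A(i,j) := e(-\theta i^2 j) \, a(q^i+q^j) \]
has mean zero.
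\end{proposition}

We use van der Corput's inequality in the following form. A \emph{translate} of an array $A$ is an array $A(i+s,j+t)$ with $s,t \geq 0$ fixed.

\begin{lemma}\label{vdc}
Suppose that for every $H \in \N$ the array $A$ has translates of the form $WV_1,\dots,WV_H$, where $|W|, |V_h| \leq 1$ and $V_h \overline{V_{h'}}$ has mean zero whenever $h \neq h'$. Then $A$ has mean zero.
\end{lemma}

\begin{proof}
A fixed translation changes only $O(N)$ of the $\binom{N}{2}$ points of the triangle, so $\E_N A = \E_N(WV_h) + o(1)$ for each $h$. Averaging over $h$ and applying Cauchy--Schwarz,
\[ |\E_N A|^2 \leq \E_N \Big| \frac{1}{H} \sum_{h \in [H]} V_h \Big|^2 + o(1) \leq \frac{1}{H} + o(1) \]
as $N \to \infty$. Since $H$ is arbitrary, the lemma follows.
\end{proof}

Call an array \emph{split} if it is a uniform limit of finite sums of products $u(i)v(j)$ with $u,v$ bounded. Products and complex conjugates of split arrays are split.

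\begin{lemma}\label{bilinear}
If $R$ is split and $\alpha$ is irrational, then $e(\alpha ij)R(i,j)$ has mean zero.
\end{lemma}

\begin{proof}
We may assume that $R(i,j) = u(i)v(j)$ with $|u|,|v| \leq 1$. The translate of $e(\alpha ij)R(i,j)$ by $(h,0)$ is $WV_h$, where $W = e(\alpha ij)v(j)$ and $V_h = e(\alpha hj)u(i+h)$. If $h \neq h'$, the sum of $V_h\overline{V_{h'}}$ over $i < j \leq 2N$ for fixed $i$ is a geometric series with ratio $e(\alpha(h-h')) \neq 1$, so it is bounded independently of $i$ and $N$. Thus Lemma \ref{vdc} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orth}]
Let $a(n) = \phi(g^n g_0)$. Replacing $g$ by $g_0^{-1}gg_0$ and $\phi(x)$ by $\phi(g_0x)$, we may assume that $a(n) = \phi(g^n)$.

The subgroup $Z := [G,G]$ is central, and $Z/(Z \cap \Gamma)$ is a torus\footnote{Identify $G$ with its Lie algebra. The commutator becomes a bilinear map $G/Z \times G/Z \to Z$ whose values span $Z$. The image of $\Gamma$ spans $G/Z$ by cocompactness, so the discrete group $Z \cap \Gamma \supseteq [\Gamma,\Gamma]$ spans $Z$.} acting continuously on the compact space $G/\Gamma$. By Fej\'er's theorem, $\phi$ is a uniform limit of linear combinations of its Fourier components $\int \overline{\chi(z)}\phi(zx)\,dz$, where $\chi$ runs over the characters of this torus. We may therefore assume that $|\phi| \leq 1$ and that, for one such $\chi$,
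\[ \phi(zx\gamma) = \chi(z)\phi(x) \qquad (z \in Z,\ x \in G,\ \gamma \in \Gamma). \]

Fix a compact set $K$ with $G = K\Gamma$, and write $g^{q^i} = \xi_i\gamma_i$ with $\xi_i \in K$ and $\gamma_i \in \Gamma$. As $G/Z$ is abelian, for $r \in \N$ we have $g^{rq^i} = z_{i,r}\xi_i^r\gamma_i^r$ with $z_{i,r} \in Z$. As commutators are central, $\gamma_i^r\xi_j^s = [\gamma_i,\xi_j]^{rs}\xi_j^s\gamma_i^r$. Hence
\[ g^{rq^i+sq^j} = [\gamma_i,\xi_j]^{rs} \, z_{i,r}z_{j,s} \cdot \xi_i^r\xi_j^s \cdot \gamma_i^r\gamma_j^s \]
for all $r,s \in \N$. Applying $\phi$ gives
\begin{equation}\label{key} a(rq^i+sq^j) = w(i,j)^{rs} R_{r,s}(i,j), \end{equation}
where
\[ w(i,j) := \chi([\gamma_i,\xi_j]), \qquad R_{r,s}(i,j) := \chi(z_{i,r})\chi(z_{j,s})\phi(\xi_i^r\xi_j^s). \]
For fixed $r,s$ the array $R_{r,s}$ is split, by the Stone--Weierstrass theorem applied to the continuous function $(\xi,\zeta) \mapsto \phi(\xi^r\zeta^s)$ on $K \times K$.

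Now fix $H$, let $h \in [H]$, and take $r = q^h$ and $s = q^{H-h}$. The point is that $rs = q^H$ does not depend on $h$. By \eqref{key} and the expansion
\[ (i+h)^2(j+H-h) = i^2j + 2hij + h^2j + (H-h)(i+h)^2, \]
we have $A(i+h,j+H-h) = WV_h$ with
\[ W = e(-\theta i^2j) \, w(i,j)^{q^H}, \qquad V_h = e(-2\theta hij) \, S_h(i,j), \]
where $S_h(i,j) := e(-\theta h^2j) \, e(-\theta(H-h)(i+h)^2) \, R_{r,s}(i,j)$ is split and bounded by $1$. For $h \neq h'$, the array
\[ V_h\overline{V_{h'}} = e(2\theta(h'-h)ij) \, S_h\overline{S_{h'}} \]
has mean zero by Lemma \ref{bilinear}. Lemma \ref{vdc} finishes the proof.
\end{proof}

\section{The construction of the system}\label{sec-sys}

Let $\Z_q$ be the group of $q$-adic integers $x = \sum_{k \geq 0} x_kq^k$, with digits $0 \leq x_k < q$. Under Haar measure the digits are independent and uniform. Remove the null set $\Z$ and call what remains $\Omega$. If $x \in \Omega$ then $x+1$ lies in $\Omega$ and differs from $x$ in only finitely many digits. The same therefore holds for $x+n$, for every $n \in \Z$. It follows that the sum
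\[ \rho_n(x) := \frac{\theta}{2} \sum_{1 \leq k < l \leq 2k} k^2 l \, \big( (x+n)_k(x+n)_l - x_kx_l \big) \]
has only finitely many nonzero terms, since the restriction $l \leq 2k$ makes each digit position occur finitely often. Term by term, $\rho_{n+n'}(x) = \rho_n(x) + \rho_{n'}(x+n)$.

Let $X := \Omega \times \R/\Z$, with its Borel $\sigma$-algebra $\mathscr{B}$ and the product $\mu$ of the Haar probability measures, and define
\[ T(x,y) := (x+1, \, y+\rho_1(x)). \]
This map is invertible, it preserves $\mu$ by Fubini's theorem, and $T^n(x,y) = (x+n, y+\rho_n(x))$. Take
\[ F_0(x,y) = F_2(x,y) := e(y), \qquad F_1(x,y) := e(-2y), \]
and abbreviate $C_{F_0,F_1,F_2}$ to $C$. The variable $y$ cancels from the integrand, leaving
\begin{equation}\label{cor} C(n) = \int_\Omega e\big(\rho_{2n}(x) - 2\rho_n(x)\big) \, dx. \end{equation}

\begin{lemma}\label{values}
If $1 \leq i < j \leq 2i$, then $|C(q^i+q^j) - e(\theta i^2j)| \leq 8/q$.
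\end{lemma}

\begin{proof}
Put $n = q^i+q^j$, and suppose that $x_i, x_j \leq q-3$. Then adding $n$ or $2n$ to $x$ causes no carry, so $x+n$ and $x+2n$ have digits $x_k+n_k$ and $x_k+2n_k$. For $k<l$, the expression
\[ (x_k+2n_k)(x_l+2n_l) - 2(x_k+n_k)(x_l+n_l) + x_kx_l = 2n_kn_l \]
equals $2$ if $(k,l) = (i,j)$ and vanishes otherwise. Therefore
\begin{equation}\label{second} \rho_{2n}(x) - 2\rho_n(x) = \theta i^2j. \end{equation}
The remaining $x$ form a set of measure at most $4/q$, on which the integrand in \eqref{cor} differs from $e(\theta i^2j)$ by at most $2$.
\end{proof}

\section{Combining the two halves}

We now prove Theorem \ref{mainthm}. Choose $q$ with $1 - 8/q > \eps$, and let $C$ be the correlation sequence just constructed. For a bounded sequence $c$, put
\[ \Lambda_N(c) := \E_N \big( e(-\theta i^2j) \, c(q^i+q^j) \big), \]
so that $|\Lambda_N(c)| \leq \Vert c \Vert_\infty$. Every point of the triangle $N < i < j \leq 2N$ has $j \leq 2i$, and so Lemma \ref{values} gives $|\Lambda_N(C)| \geq 1 - 8/q$ for all $N \geq 2$.

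Let $a = \int_M a_m \, d\sigma(m)$ be an integral combination of $2$-step nilsequences. By Proposition \ref{orth}, $\Lambda_N(a_m) \to 0$ for each $m$. By \eqref{dom} and dominated convergence,
\[ \Lambda_N(a) = \int_M \Lambda_N(a_m) \, d\sigma(m) \longrightarrow 0. \]
Consequently
\[ \Vert C - a \Vert_\infty \geq \limsup_{N \to \infty} |\Lambda_N(C) - \Lambda_N(a)| \geq 1 - \frac{8}{q} > \eps, \]
which is the theorem. \qed

\appendix

\section{Boundedness and ergodicity}\label{app}

This appendix records two side remarks. Neither is used in the proof of Theorem \ref{mainthm}.

\begin{proposition}
If \eqref{dom} is omitted from Definition \ref{def-int}, then every sequence $c : \Z \to \C$ is an integral combination of $1$-step nilsequences.
\end{proposition}

\begin{proof}
For $m \in \N$ let $c_m$ be the sequence of period $2m+1$ agreeing with $c$ on $[-m,m]$, and let $c_0 := 0$. The sequence $a_m := 2^m(c_m - c_{m-1})$ is periodic, hence a $1$-step nilsequence. Take $M = \N \cup \{\infty\}$, with $a_\infty := 0$ and $\sigma := \sum_{m \in \N} 2^{-m}\delta_m$. For each $n$ only finitely many $a_m(n)$ are nonzero, and $\int_M a_m(n) \, d\sigma(m)$ telescopes to $c(n)$.
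\end{proof}

Frantzikinakis's problem is sometimes posed for ergodic systems, as in \cite{sha1,sha2}. Our example meets this requirement.

\begin{proposition}
The system of Section \ref{sec-sys} is ergodic.
\end{proposition}

\begin{proof}
If $\sum_{d \in \Z} u_d(x)e(dy) \in L^2(\mu)$ is invariant, then
\[ u_d(x+n) \, e(d\rho_n(x)) = u_d(x) \]
almost everywhere, for all $d,n \in \Z$. As $\Z$ is dense in $\Z_q$, the functions $u_0$ and $|u_d|$ are constant. Suppose that $u_d \neq 0$ for some $d \neq 0$. Continuity of translation in $L^2(\Z_q)$ then shows that $e(d\rho_n) \to 1$ in measure as $n \to 0$ in $\Z_q$. Apply this to $n = q^i+q^{i+1}$ and to $2n$, with $i \to \infty$. Since \eqref{second} holds on a set of measure at least $1-4/q$, we obtain $e(d\theta i^2(i+1)) \to 1$. Taking third differences in $i$ gives $e(6d\theta) = 1$, contrary to the irrationality of $\theta$.
\end{proof}

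\end{document}
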